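# On the number of particles bound by an impurity in one-dimensional systems with zero range interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the $N$-body Schrödinger operator with zero range potentials which describes identical carriers attracted by an impurity of charge $Z$ on the line. We study how many carriers are bound as $Z$ grows. We first show that the ground state energy is convex in $N$. We then prove that the number of carriers bound by at least a fixed energy is $2Z+(\frac1{2\pi}+o(1))\ln Z$. The logarithm is absent from mean-field theory. As a consequence, Lieb's bound $N<2Z+1$ fails by an unbounded amount for three-dimensional Coulomb atoms in strong homogeneous magnetic fields.

## 1. Introduction

This paper concerns the binding of many particles by one fixed charge, in one dimension and with zero range forces. We determine the number of bound particles beyond the leading order. Equivalently, we determine the critical charge needed to bind a large number of particles. The proof combines an exact sum rule with an analysis of the quantum fluctuations on every length scale.

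Critical charges in these models have mostly been studied for three bodies. Two like carriers and an attracting charge were treated by Rosenthal [17] and by Cornean, Duclos and Ricaud [6]. Have, Kovařík, Pedersen and Cornean [8] proved that there is a critical charge for an impurity and an exciton, and [7] treats multiplicative potentials. For three like carriers there is numerical evidence that a unit charge binds [4]. For many carriers, mean-field theory predicts $2Z+O(1)$ bound particles [3, 10], and the computations in [3] found no shift of the mean-field value.

The same operator governs real atoms in very strong magnetic fields. Lieb, Solovej and Yngvason [13] showed that such atoms bind at least $(2-o(1))Z$ electrons. Baumgartner, Solovej and Yngvason [1] proved that the zero range model gives the exact high field limit at fixed $N$ and $Z$. They also solved a comparison model with a symmetrized repulsion, which binds when $N<2Z+1$. Without a field, $N<2Z+1$ is Lieb's bound [11], and a proof of $N\le Z+C$ has recently appeared [15]. In a homogeneous field the upper bounds of [5, 18] grow with the field strength. Seiringer [18] left open whether Lieb's bound persists there, at least for large $Z$. We show that it does not.

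Several of our tools come from elsewhere. We use the theory of stable polynomials [2, 12], a local exclusion bound of the type in [14], and the removal of cusps by a Jastrow factor as in [9]. The function $e$ of Section 3 is a form of the exchange operator for the one-dimensional Bose gas [16].

Section 2 states the results and Section 3 derives the basic identities. Section 4 proves convexity. Section 5 contains estimates valid on every scale, and Section 6 computes the logarithm. Section 7 treats critical charges and magnetic atoms.

## 2. The Model and The Main Results

Consider $N$ bosons of unit mass and charge, and a fixed impurity of opposite charge $Z>0$. The operator
$$H_N=\sum_{i=1}^N\Big(-\tfrac12\partial_i^2-Z\delta(x_i)\Big)+\sum_{i<j}\delta(x_i-x_j)$$
is defined by its quadratic form on the symmetric functions in $H^1(\mathbb R^N)$. Let $E_N=\inf\sigma(H_N)$ and $E_0=0$. The ionization energy is $I_N=E_{N-1}-E_N\ge0$. By the HVZ theorem [19], $H_N$ has a discrete eigenvalue exactly when $I_N>0$.

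**Theorem 2.1.** *For every $Z>0$ we have $I_1\ge I_2\ge I_3\ge\cdots$.*

For $\lambda>0$, let $N_\lambda(Z)$ be the number of indices $N$ with $I_N\ge\lambda$. Our main result is the following.

**Theorem 2.2.** *For every $\lambda>0$,*
$$N_\lambda(Z)=2Z+\Big(\frac1{2\pi}+o(1)\Big)\ln Z,\qquad Z\to\infty .$$

The density turns out to be close to $x^{-2}$ for $1/Z\ll|x|\ll1$. Each dyadic scale in this range binds the same additional fraction of a particle. The effect comes from fluctuations that are odd under reflection, which the comparison model of [1] treats differently.

Let $E(B,Z,N)$ be the ground state energy of $N$ spin-$\frac12$ fermions in $\mathbb R^3$ with Hamiltonian
$$\sum_i\Big([\boldsymbol\sigma_i\cdot(-i\nabla_i+\mathbf A(\mathbf x_i))]^2-\frac Z{|\mathbf x_i|}\Big)+\sum_{i<j}\frac1{|\mathbf x_i-\mathbf x_j|},\qquad \operatorname{curl}\mathbf A=(0,0,B).$$

**Corollary 2.3.** *(i) For every $\lambda>0$, the critical charge $\inf\{Z:I_N\ge\lambda\}$ equals $\frac N2-(\frac1{4\pi}+o(1))\ln N$ as $N\to\infty$.*

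*(ii) Let $\varepsilon>0$ and let $Z$ be sufficiently large. Then for all sufficiently large $B$,*
$$E(B,Z,N)<E(B,Z,N-1)\quad\text{for all } N\le 2Z+\Big(\frac1{2\pi}-\varepsilon\Big)\ln Z .$$
*In particular, no bound $N\le2Z+C$ holds uniformly for atoms in homogeneous magnetic fields.*

The lower bound in Theorem 2.2 also applies to the total number of bound particles. The upper bound requires $\lambda>0$: we do not estimate the number of particles bound by arbitrarily small energies.

## 3. The Framework

Fix $\lambda>0$ and let $Z$ be large. To obtain moment bounds we will need a perturbed operator, so we add $\sum_iV(x_i)$ to $H_N$, where
$$V=0\qquad\text{or}\qquad V(x)=\pm\nu^{3/2}g(\nu x),\quad \nu_0\le\nu\le Z/\nu_0. \tag{3.1}$$
Here $g\in C_c^\infty(0,\infty)$ is fixed and $\nu_0$ is a large constant. The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on $\lambda$ and $g$, but not on $Z$ or $\nu$. Terms containing $\nu$ are absent when $V=0$.

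Let $N_J$ count the particles in $J$. If $J$ is an interval of length $l\le1$, the kinetic and repulsive energy located in $J$ satisfies
$$\mathcal E_J\ge c\,l^{-2}(N_J-1/l). \tag{3.2}$$
To see this for $m\ge2$ particles in $J$, distribute the kinetic energy over the pairs and use
$$\int_{J^2}f^2\lesssim l^2\int_{J^2}|\nabla f|^2+l\int_Jf(x,x)^2\,dx.$$
This gives $\mathcal E_J\gtrsim(m-1)\min(l^{-2},m/l)$, which implies (3.2).

By (3.2) and the trace inequality, $E_N$ is bounded below uniformly in $N$. Hence $\mathcal G(V)=\min_N(E_N+\lambda N)$ exists. From now on $N$ is the largest minimizer. For $V=0$, Theorem 2.1 gives $N=N_\lambda(Z)$.

Putting $\lfloor Z\rfloor$ particles in the orbital $\sqrt Ze^{-Z|x|}$ shows that $\mathcal G(V)\le-Z^3/5$. Thus $N\ge1$ and
$$\Omega:=H_{N-1}-E_N\ge\lambda .$$
Let $\psi>0$ be the normalized ground state of $H_N$.

Let $\Psi(x)$ be the annihilation operator and $\hat\rho(x)=\Psi(x)^*\Psi(x)$. The function $F(x)=\Psi(x)\psi=\sqrt N\psi(x,\cdot)$ takes values in the $(N-1)$-particle space. Define
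$$\varphi=\|F\|,\qquad \rho=\varphi^2,\qquad U=F/\varphi,\qquad T=-\varphi'/\varphi,\qquad \ell=U'/U,$$
$$\sigma=\|U'\|^2,\qquad W=\langle U,\Omega U\rangle,\qquad q=\langle U,\hat\rho(x)U\rangle,\qquad D=q-\rho .$$
We also write
$$\rho_J=\int_J\rho,\qquad \delta N_J=N_J-\rho_J,\qquad \eta(x)=\delta N_{(x,\infty)},\qquad \delta\rho=\hat\rho-\rho=-\eta'.$$

The symbols $\mathbb E$, $\mathbb P$ and $\|\cdot\|_p$ refer to the probability measure $\psi^2$. The symbol $\mathbb E_x$ means that $x_1=x$ and that the other variables have law $U(x)^2$. Thus $\mathbb E_x\ell=0$ and $\mathbb E_x\ell^2=\sigma$. The operator $\mathsf L=\psi^{-1}(H_N-E_N)\psi$ has quadratic form $\frac12\mathbb E|\nabla f|^2$, and $e^{-t\mathsf L}$ is a Markov semigroup.

The Schrödinger equation reads $F''=2(\Omega+\hat\rho+V)F$ for $x\ne0$, with $F'(0+)-F'(0-)=-2ZF(0)$. The cusp cancels in $U$, so weakly on all of $\mathbb R$,
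$$U''-2TU'=2(\Omega+\delta\rho-Q)U,\qquad 2Q:=T^2-T'-2\rho-2V\quad(x\neq0). \tag{3.3}$$
Pairing with $U$ gives
$$T^2-T'=\sigma+2W+2q+2V. \tag{3.4}$$
We state results for $x>0$. Their mirror images hold for $x<0$.

The special structure of the model enters through
$$e=\partial_1\ln\psi+N_{(x_1,\infty)},\qquad x_1>0.$$

**Lemma 3.1.** *The function $e$ is bounded and continuous on $\{x_1\ge0\}$, $e\psi$ is in $H^1$ there, and $\mathsf Le=-V'(x_1)$ weakly for $x_1>0$. If $V=0$, then $e(0,X)+e(0,-X)=N-1-2Z$.*

*Proof.* Write $\psi=e^jw$ with $j=-Z\sum|x_i|+\frac12\sum_{i<k}|x_i-x_k|$. Then
$$-\tfrac12\Delta w-\nabla j\cdot\nabla w+\Big(\sum_iV(x_i)-\tfrac12|\nabla j|^2-E_N\Big)w=0 .$$
The coefficients are bounded. Local elliptic estimates and Harnack's inequality show that $w\in C^1$, that $\nabla w/w$ is bounded, and that $e^j\nabla^2w\in L^2$. Moreover,
$$e=\tfrac{N-1}2-Z+\partial_1w/w.$$

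The function $|\nabla j|^2$ depends only on the number of negative coordinates. Differentiating the equation in $x_1>0$ produces the terms $\delta(x_1-x_k)(\partial_1w-\partial_kw)$, which vanish because $w$ is symmetric and $C^1$. Hence $(H_N-E_N)e^j\partial_1w=-V'(x_1)\psi$. The last claim holds because $w$ is even when $V=0$. ∎

Let $B$ be a bounded symmetric function in the domain of $\mathsf L$, and put $b(x)=\mathbb E_x[Be]$. Green's identity shows that $\rho\,\mathbb E_x[B\partial_1e-e\partial_1B]$ has derivative $2\rho\,\mathbb E_x[e\mathsf LB+BV']$. This function is integrable, so it vanishes at infinity. Therefore
$$b'=2\mathbb E_x[Be\ell]+2\mathbb E_x[e\,\partial_1B]-\frac2{\rho(x)}\int_x^\infty\rho(t)\,\mathbb E_t[e\mathsf LB+BV']\,dt. \tag{3.5}$$
Take $B=1$ and put $h=\mathbb E_xe=\mathbb E_xN_{(x,\infty)}-T$. Since $(\mathbb E_xN_{(x,\infty)})'=-q+2\langle U',\eta U\rangle$, we obtain
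$$h'=2\mathbb E_x[e\ell]+\Pi,\qquad -T'=q+2\sigma+\Pi,\qquad \Pi:=-\frac2\rho\int_x^\infty V'\rho. \tag{3.6}$$

We need two consequences of minimality. First, $H+\lambda\hat N-\mathcal G(V)$ is nonnegative on Fock space and annihilates $\psi$. Its double commutator with $\Psi(f)$ and $\Psi(f)^*$ gives, for real $f\in H^1$ and $F(f)=\int fF$,
$$\langle F(f),\Omega F(f)\rangle\le\int\big(\tfrac12f'^2+(2\rho+V+\lambda)f^2\big)+\lambda\|F(f)\|^2. \tag{3.7}$$
Second, let $G$ be bounded, Lipschitz and supported in $x_1>0$. The IMS formula and $\Omega\ge0$ give
$$\int\Big(|\partial_1(G\psi)|^2+2\sum_{k>1}\delta(x_1-x_k)G^2\psi^2\Big)\le\mathbb E\big[|\nabla G|^2+2|V(x_1)|G^2\big]. \tag{3.8}$$

## 4. Proof of Theorem 2.1

Restrict the system to a finite box and replace it by its finite difference approximation. The one-body operator $\mathsf h$ has nonpositive off-diagonal entries, and $k$ particles on one site have repulsion proportional to $k(k-1)$. As the mesh tends to zero and then the box grows, the ground state energies converge. So do the ground states when $E_N$ is isolated. This is the usual convergence of quadratic forms, and it suffices to argue on the lattice.

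A polynomial is *stable* if it has no zero when all variables lie in the open upper half-plane. We use two known facts.

1. For $0<a\le1$, the map $z_x^k\mapsto a^{k(k-1)}z_x^k$ preserves stability. This is Laguerre's multiplier sequence combined with the symbol theorem of [2].
2. If $R(v,z)$ is stable, possibly with further variables, then $R(-\partial_z,z)$ is stable or zero [12].

Associate with a symmetric function $\psi$ the polynomial $\sum\psi(x_1,\dots,x_N)z_{x_1}\cdots z_{x_N}$. The one-body semigroup acts by the substitution $z\mapsto e^{-t\mathsf h}z$. This preserves stability, because the matrix has positive entries. The interaction semigroup preserves stability by the first fact. By the theorems of Trotter and Hurwitz, so does $e^{-tH}$.

Apply $e^{-tH}$ to $(1+\sum_xz_x)^m$ and set all variables equal to $u$. We find that
$$\sum_N\binom mN\mathcal Z_Nu^N,\qquad \mathcal Z_N=\langle1,e^{-tH_N}1\rangle,$$
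has only real zeros. Newton's inequalities give $\mathcal Z_N^2\ge\mathcal Z_{N-1}\mathcal Z_{N+1}$. Letting $t\to\infty$ gives $2E_N\le E_{N-1}+E_{N+1}$. This proves Theorem 2.1. ∎

The same argument, which allows the potential $V$, bounds the correlation functions.

**Lemma 4.1.** *For every $p$,*
$$\|\Psi(x_1)\cdots\Psi(x_p)\psi\|^2\le C_p\,\rho(x_1)\cdots\rho(x_p).$$
*In particular, $\mathbb EN_J^p\lesssim_p(1+\rho_J)^p$.*

*Proof.* On the lattice, the polynomial $P$ of the ground state is homogeneous. It is stable, being a limit of multiples of $e^{-tH}(\sum z_x)^N$. Let $f\ge0$ and $m_p=\|\Psi(f)^p\psi\|^2$.

Apply the second fact to $P(v+sf)P(z+tf)$ and set $z=0$. It follows that $\sum_p(-st)^pm_p/p!^2$ is stable in $(s,t)$. Hence $\sum_pm_pu^p/p!^2=\prod_k(1+r_ku)$ with $r_k\ge0$, and $m_p\le p!\,m_1^p$.

This inequality passes to the continuum. Let $f$ tend to $\sum_i\delta_{x_i}/\varphi(x_i)$. All terms in the expansion of $\Psi(f)^p\psi$ are nonnegative, so keeping the mixed term gives the claim. ∎

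## 5. Estimates on Each Scale

Put $n(x)=(|x|+1/Z)^{-1}$. An interval $I$ is *at scale* $n\ge1$ if $|I|\lesssim1/n$ and $n(x)\asymp n$ on $I$. The *shells* are the core $[-1/Z,1/Z]$ and the dyadic intervals covering $1/Z\le|x|\le1$. A quantity is *negligible* if it is $O(n^{-p})$ for every $p$.

**Lemma 5.1.** *Let $I$ be at scale $n$, with $\operatorname{dist}(I,0)\gtrsim1/n$. Then $\rho_I\lesssim n$, and $\mathbb P(N_I>Cn)$ is negligible.*

*Proof.* Take a trapezoidal cutoff $\chi$ equal to one on $I$, supported at the same scale and away from zero, with $|\chi'|\lesssim n$. Put $\Theta=\sum\chi^2(x_i)$ and $f=\exp\sqrt{1+\Theta}$. Then $|\nabla f|\lesssim nf$.

Use (3.8) with $G=\chi^2(x_1)f$ and sum over the particles. It shows that the kinetic and repulsive energy of $f\psi$, weighted by $\chi^4$, is $O(n^2\mathbb E[\Theta f^2])$.

Now divide $\{\chi>0\}$ into intervals of length comparable to $\delta\chi/n$. By (3.2), the same energy is at least
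$$c\delta^{-2}n^2\mathbb E[\Theta f^2]-C_\delta n^3\mathbb Ef^2.$$
For small $\delta$ this gives $\mathbb E[(\Theta-Cn)f^2]\le0$. Hence $\mathbb P(\Theta>s)\lesssim e^{-c\sqrt s}$ for $s\ge C'n$. ∎

**Lemma 5.2.** *For $|x|\lesssim1$ we have $\varphi\asymp|T|\asymp n(x)$. On an interval at scale $n$, the variation of $T$ and the integral of $\sigma+W+|Q|$ are $O(n)$. For $|x|\ge1$ we have $|T|\asymp1$, and $\int_{|x|\ge1}\sigma\lesssim1$.*

*Proof.* By (3.4), $\varphi''\ge2V\varphi$. Thus Lemma 5.1 gives $\varphi\lesssim1/x$ for $0<x\le1$. It follows that $\rho|\Pi|\lesssim\nu^{7/2}$, and $\Pi=0$ to the right of $\operatorname{supp}V$. From $-Z^3/5\ge E_N\ge-Z\rho(0)-\int|V|\rho$ we get $\varphi(0)\gtrsim Z$.

To the right of $\operatorname{supp}V$, $T$ decreases by (3.6), and $T\ge\sqrt{2\lambda}$ by (3.4). Since $T'\le T^2+2|V|$, it follows that $T\ge-C\nu^{1/2}$ for all $x>0$. The jump condition then gives $|T(0\pm)|\le3Z$.

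We claim that, for suitable constants $A$ and $K$, we have $T<A\varphi$ until $\varphi$ first reaches $K$. Suppose instead that $x_0$ is the first point where $T=A\varphi$, and that $\varphi_0=\varphi(x_0)\ge K$. Put
$$\tau=A\varphi_0,\qquad x_1=x_0-\frac1{4\tau},\qquad I=\Big[x_1,\,x_0+\frac L\tau\Big].$$
We choose $L$, $A$, $K$ and $\nu_0$ large, in this order.

On $[0,x_0]$ we have $(1/\varphi)'\le A$. Consequently $\varphi_0\gtrsim\nu/A$ if $\Pi$ does not vanish on $I$. A continuity argument using (3.6) now gives
$$\int_I|\Pi|\ll\tau,\qquad T\le2\tau\ \text{ and }\ \varphi\lesssim\varphi_0\ \text{ on }I,\qquad T\ge\tau/2\ \text{ on }[x_1,x_0].$$
In particular $x_1>0$, since $T/\varphi$ is bounded at the origin. Equations (3.4) and (3.6) also give $\int_I\sigma\lesssim\tau$ and $\int_IW\lesssim L\tau$.

Let $f\ge0$ be a smooth bump of integral one in $[x_1,x_1+\delta/\tau]$, with $\delta$ a small fixed constant. Put $\zeta=F(f)/\|F(f)\|$ and $\gamma(x)=\langle\zeta,F(x)\rangle>0$. The oscillation of $U$ on the bump is $O(\sqrt\delta)$, so
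$$\gamma(x_1)\ge(1-C\sqrt\delta)e^{1/8}\varphi_0,\qquad \gamma(x_0)\le\varphi_0.$$
Thus $\gamma'\le-c\tau\varphi_0$ somewhere in $[x_1,x_0]$.

By (3.7), $\langle\zeta,\Omega\zeta\rangle\lesssim\tau^2A/K$. The equation for $F$ and Lemma 4.1 therefore give
$$\int_I|\gamma''|\le C_L\tau\varphi_0\big(\sqrt{A/K}+A^{-2}+C_A\nu^{-1/2}\big).$$
Hence $\gamma'\le-c\tau\varphi_0/2$ throughout $I$. For large $L$ this contradicts $\gamma>0$, and the claim follows.

The claim gives $\varphi\gtrsim n(x)$ up to the point where $\varphi=K$. That point is of order one, and beyond it $\sqrt{2\lambda}\le T\le AK$. On the core $T\lesssim Z$, so $\varphi\lesssim Z$ there. Thus $\varphi\asymp n(x)$ and $T\lesssim n(x)$.

In particular $|\Pi|\lesssim\nu^{3/2}$, so $T$ is decreasing up to an error $O(\nu^{1/2})$ confined to $x\lesssim1/\nu$. Since $\varphi(Cx)\le\varphi(x)/2$ for $x\ge1/Z$ and a large constant $C$, we also get $T\gtrsim n(x)$. The integral bounds follow from (3.4) and (3.6). ∎

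In particular $N\lesssim Z$, so Lemma 5.1 also holds near the origin. We may therefore replace $N_I$ by $Cn$ in estimates, at a negligible cost. This remains true under $\mathbb E_x$ at a fixed point of scale $n$: use Lemma 4.1 and the Cauchy–Schwarz inequality for the averaged bound, and then Sobolev's inequality in $x$.

The next result improves the bound on $\int\sigma$ from $O(n)$ to $O(1)$.

**Proposition 5.3.** *Let $I$ be at scale $n$, let $J\subset I$ be an interval, and let $x\in I$. Then*
$$\int_I\sigma\lesssim1,\qquad \|\delta N_J\|_2^2\lesssim\rho_J+1,\qquad \|\delta N_JU(x)\|^2\lesssim n .$$
*For $0<x\le1$ we have $\|\eta(x)\|_2^2\lesssim n(x)$ and $T^2-\rho+\Pi-2V=O(n(x))$.*

*Proof.* Let $M$ be one plus the largest integral of $\sigma$ over a shell. On an interval of length $\varepsilon/n$ at scale $n$, the oscillation of $U$ is $O(\sqrt{\varepsilon M/n})$.

**Step 1.** We bound the number fluctuations. Let $A=\sum s(x_i)$, where $s$ is supported in $I$, $|s|\lesssim1$ and $\int s\rho=0$. Then
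$$\mathbb EA^2=\int s^2\rho+\frac1{\rho_I}\iint_{I^2}s(x)\rho(x)\rho(y)\,\big\langle U(x)-U(y),A\,(U(x)+U(y))\big\rangle\,dx\,dy .$$
Moreover, $\int_I\rho\|AU\|^2\lesssim n\,\mathbb EA^2+\int s^2\rho+1$. The Cauchy–Schwarz inequality gives
$$\mathbb EA^2\lesssim M\int s^2\rho+1.$$

Hence the ratios $\delta N_J/\rho_J$ of neighbouring shells at scale $n$ differ by $O(\sqrt{M/n})$ in $L^2$. The total particle number is fixed, and $N_{\{|x|>1\}}$ has bounded variance. Summing over the shells shows that the ratio for the core is $O(\sqrt{M/Z})$. Thus each ratio is $O(\sqrt{M/n})$. Another use of the estimate for $A$ gives
$$\|\delta N_J\|_2^2\lesssim M\rho_J+1,\qquad \|\eta(x)\|_2^2\lesssim Mn(x).$$

Now let $|J|\le\varepsilon/n$. Average over an interval of length $\sqrt\varepsilon/n$ containing $x$. This yields a point $y$ in that interval with $\|\delta N_JU(y)\|^2\lesssim(\varepsilon Mn+1)/\sqrt\varepsilon$. Also $\|\delta N_J(U(x)-U(y))\|^2\lesssim\sqrt\varepsilon Mn+1$. Therefore
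$$\|\delta N_JU(x)\|^2\le r^2:=C(\sqrt\varepsilon Mn+\varepsilon^{-1/2}). \tag{5.1}$$
Below, $\Gamma$ denotes a quantity of the form $C_\varepsilon+C\varepsilon^{1/4}M$, with $C$ independent of $\varepsilon$. Note that $r\int_I\sqrt\sigma\le\Gamma$.

**Step 2.** We bound $D$ from below. Let $J=[a,b]$ have length at most $\varepsilon/n$. Differentiate $\langle U,\delta N_{(a,x)}U\rangle$ and $\langle U,\delta N_{(x,b)}U\rangle$ in $x$, and integrate from $a$ and $b$ respectively. For $x\in J$ this gives
$$\Big|\langle U(x),\delta N_JU(x)\rangle-\int_JD\Big|\le2r\int_J\sqrt\sigma.$$
On the other hand,
$$\int_J\rho\langle U,\delta N_JU\rangle=\|\delta N_J\|_2^2-\rho_J\ge-\rho_J.$$
Hence $\int_JD\ge-1-2r\int_J\sqrt\sigma$. Adding such estimates gives $\int_JD\ge-\Gamma$ for every interval $J$ at scale $n$. By the layer cake formula, any weight $w\ge0$ of bounded variation satisfies
$$\int_IwD\ge-\Gamma\,\big(\sup_Iw+\operatorname{Var}_Iw\big). \tag{5.2}$$

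**Step 3.** We show that $\int_IW\le\Gamma$. Let $\bar U=j*U$, where $j\ge0$ is an even mollifier of width $\varepsilon/n$. Let $\chi$ be a cutoff at scale $n$ equal to one on $I$. By (3.7), $\langle\bar U,\Omega\bar U\rangle\le C_\varepsilon n$, so
$$W\le2\langle U-\bar U,\Omega U\rangle+C_\varepsilon n.$$
To estimate the first term, pair (3.3) with $\chi^2(U-\bar U)$ and integrate. The terms are bounded as follows.

- The second derivative gives $-\int\chi^2\langle U'-j*U',U'\rangle\le C\varepsilon M$. Here we use $j*\chi^2\le\chi^2+C\varepsilon$ on the relevant interval.
- The terms containing $\chi'$ or $T$ are $O(\sqrt\varepsilon M)$.
- The term containing $Q$ is $O(\varepsilon M)$, because $\int|Q|\lesssim n$ and
$$\langle U-\bar U,U\rangle=\tfrac12\int j(x-y)\|U(x)-U(y)\|^2dy\lesssim\varepsilon M/n.$$
- The remaining term is a multiple of
$$\iint\chi^2(x)j(x-y)\langle U(x)-U(y),\delta\rho(x)U(x)\rangle\,dx\,dy.$$
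Write $\delta\rho(x)$ as the $x$-derivative of the signed count $\delta N_{(y,x)}$ and integrate by parts. By (5.1), the result is $O(r\int\sqrt\sigma)$.

Together these prove $\int_IW\le\Gamma$.

**Step 4.** We close the estimate. Equations (3.4) and (3.6) show that
$$P:=T^2-\rho+\Pi-2V=2W+D-\sigma,$$
$$P'=-2T(D+2\sigma),\qquad \Big(\frac P\rho\Big)'=\frac{2T}\rho(2W-3\sigma). \tag{5.3}$$
Since $P(1)=O(1)$, the first equation in (5.3) and (5.2) give $P(x)\ge-\Gamma n(x)$.

Compare $\psi$ with the coherent state of amplitude $\varphi$. Minimality gives $\int_{\mathbb R}\rho(\sigma+D)\le0$. By (5.2) and Step 3, it follows that
$$\int\rho\sigma\le\Gamma Z^2,\qquad \int_0^{1/Z}\rho P\le\Gamma Z^2.$$
Thus the integral of $\sigma$ over the core is at most $\Gamma$, and $P(x_1)\le\Gamma Z$ at some $x_1\in[0,1/Z]$. For $x_1\le x\le1$, the second equation in (5.3) gives
$$\frac{P(x)}{\rho(x)}+6\int_{x_1}^x\frac{T\sigma}\rho=\frac{P(x_1)}{\rho(x_1)}+4\int_{x_1}^x\frac{TW}\rho\le\frac\Gamma{n(x)} .$$
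Together with the lower bound on $P$, this bounds the integral of $\sigma$ over every shell by $\Gamma$. So $M\le C_\varepsilon+C\varepsilon^{1/4}M$, and a small fixed $\varepsilon$ gives $M\lesssim1$. The same identity now gives $|P|\lesssim n(x)$ on $(0,1]$. The other assertions follow from Step 1. ∎

The estimate on $P$ determines the density. It gives
$$\frac{|T|}\varphi=1+O\Big(\frac1{n(x)}\Big)+O(\nu^{-1/2})\,\mathbf 1_{|x|\lesssim1/\nu}.$$
Use the jump condition at the origin and integrate $(1/\varphi)'=T/\varphi$. We obtain
$$\varphi=n(x)+O(1),\quad T=n(x)+O(1)\qquad(V=0,\ 0<x\le1), \tag{5.4}$$
$$\rho=n(x)^2+O(\nu^{3/2})\quad\text{on }\operatorname{supp}V. \tag{5.5}$$

From now on all states and expectations refer to $V=0$.

**Proposition 5.4.** *For $g$ and $\nu$ as in (3.1), the variable*
$$A=\nu^{-1/2}\Big(\sum_ig(\nu x_i)-\int g(\nu x)\rho\,dx\Big)$$
*has bounded moments of every order. If $1\ll n\ll Z$ and $x\asymp1/n$, then $\eta(x)^2/n$ is uniformly integrable and $\|\eta(x)^2\|_2=o(n^{3/2})$.*

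*Proof.* Let $\rho_V$ be the density of the perturbed ground state. By the variational principle and (5.5),
$$\mathcal G(V)\ge\mathcal G(0)+\int V\rho_V\ge\mathcal G(0)+\int V\rho-C\nu^2.$$
Using both signs of $V$, we get the operator inequalities $\mathsf L\ge\nu^2(\pm A-C)$. Apply them to the powers $A_\pm^p$ of the positive and negative parts of $A$. Since $|\nabla A|^2\lesssim\nu N_I$ for an interval $I$ at scale $\nu$,
$$\mathbb E|A|^{2p+1}\lesssim_p\mathbb EA^{2p}+\mathbb E[A^{2p-2}N_I/\nu].$$
Young's inequality and Lemma 4.1 prove the first assertion.

Let $\eta^+$ and $\eta^-$ be smooth averages of $\eta$ over $[x,(1+\varepsilon)x]$ and $[(1-\varepsilon)x,x]$. A dyadic partition of unity splits each into variables of the type just treated, and a remainder at distance of order one, to which Lemma 4.1 applies. Hence $\|\eta^\pm\|_p\le C_{\varepsilon,p}\sqrt n$.

Proposition 5.3 gives $\|\eta-\eta^+\|_2^2\lesssim\varepsilon n+1$, which proves uniform integrability. Since $N_{(x,\infty)}$ is monotone in $x$, we have $|\eta|\le C\varepsilon n+|\eta^+|+|\eta^-|$. Therefore $\|\eta^2\|_2\lesssim\varepsilon n^{3/2}+C_\varepsilon n$. ∎

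## 6. Proof of Theorem 2.2

Lemma 3.1 gives $h(0)=\frac{N-1}2-Z$, while Lemmas 4.1 and 5.2 give $h(1)=O(1)$. Integrating (3.6), we obtain the sum rule
$$N=2Z-4\int_0^1\mathbb E_x[e\ell]\,dx+O(1). \tag{6.1}$$
Here $\mathbb E_x[e\ell]=\sigma+\langle U',\eta U\rangle$. On a shell with right endpoint $b$, write $\eta(x)=\delta N_{(x,b)}+\eta(b)$. Proposition 5.3 then bounds $\int\|\eta U\|^2$ by a constant.

Consequently every shell contributes $O(1)$ to (6.1), and $|h(x)|\lesssim\ln(2+n(x))$. For $I$ at scale $n$ it follows that
$$\int_I\big(\sigma+\|eU\|^2+\|\eta U\|^2\big)dx\lesssim1,\qquad \int_I\|\eta(t)U(x)\|^2dx\lesssim1\quad(t\asymp1/n). \tag{6.2}$$
The last bound is $\mathbb E[N_I\eta(t)^2]\lesssim n^2$, and it holds for $I$ on either side of the origin.

**Proposition 6.1.** *Let $Z\to\infty$ and $(\ln Z)^3\le n\le Z/\ln Z$. For every $\chi\in C_c^\infty(0,\infty)$,*
$$\int\chi(nx)\,\mathbb E_x[e\ell]\,dx\longrightarrow-\frac1{8\pi}\int\chi(\xi)\frac{d\xi}\xi .$$

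This implies Theorem 2.2. Insert a smooth dyadic partition of unity in (6.1). The convergence is uniform in the stated range of $n$, because it holds along every sequence. Only $O(\ln\ln Z)$ shells lie outside that range. Hence $N=2Z+(\frac4{8\pi}+o(1))\ln Z$.

It remains to prove the proposition. We write $\xi=nx$ and $\xi_i=nx_i$. The symbols $e_i$ and $\ell_i$ denote $e$ and $\ell$ with the $i$-th particle distinguished. By (5.4), $x^2\rho\to1$ and $xT\to1$ locally uniformly in $\xi>0$.

**Step 1. Regularity of $e$.** Let $\chi$ be a cutoff at scale $n$. Write $[f]=\int\rho\,\mathbb E_xf\,dx$ and $Y=[\chi^4e^4]$. Testing $\mathsf Le=0$ with $\chi^6e^3$ gives $[\chi^6e^2|\nabla e|^2]\lesssim n^2Y$. Integration by parts in $x_1$ then gives
$$2Y=2[\chi^4e^3N_{(x,\infty)}]-[\partial_1(\chi^4e^3)]\lesssim n^{5/4}Y^{3/4}.$$
Thus $Y\lesssim n^5$. By Hölder's inequality, events of negligible probability can also be discarded in integrals containing $e^2$ or $\ell^2$.

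Next apply the IMS formula to the solution $e_1\psi$, with multiplier $\chi(x_1)\chi(x_2)$. Use $H_{N-2}\ge E_N$ and sum over pairs. The localization error is $O(n^2\mathbb E[N_I\sum_{x_i\in I}e_i^2])=O(n^5)$, so
$$\sum_{i\ne k}\int\chi^2(x_i)\chi^2(x_k)\Big(\psi^2|\nabla e_i|^2+|\partial_i(e_i\psi)|^2+|\partial_k(e_i\psi)|^2\Big)\lesssim n^5. \tag{6.3}$$
With a single cutoff, the corresponding bound is $O(n^4)$.

**Step 2. The limiting fields.** It suffices to prove convergence along an arbitrary free ultrafilter. Let $\mathcal K$ be the Hilbert space of bounded sequences in $L^2(\psi^2)$, modulo sequences whose norm tends to zero. Let $\mathcal K_0$ be the closure of the sequences bounded in $L^\infty$. It contains every sequence with uniformly integrable square.

The Markov operators $R=(1+\mathsf L/n^2)^{-1}$ define a self-adjoint contraction of $\mathcal K$ which preserves $\mathcal K_0$. On $\mathcal K_*=\overline{R\mathcal K_0}$, the operator $\omega=R^{-1}-1$ is self-adjoint and nonnegative. It commutes with the reflection of all coordinates.

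We use *test functions* $B=R^2B_0$ with $|B_0|\le1$. They span a core for $\omega$. Both $B$ and $\mathsf LB/n^2$ are uniformly bounded and have Dirichlet energy $O(n^2)$.

For $\chi\in C_c^\infty(0,\infty)$ define
$$y(\chi)=n^{-1/2}\int\chi(\xi)\eta(\xi/n)\,d\xi,$$
$$v(\chi)=n^{-3/2}\sum_i\chi(\xi_i)\xi_i^2e_i,\qquad z(\chi)=n^{-3/2}\sum_i\chi(\xi_i)\xi_i^2\ell_i .$$
By (6.2) and Step 1 these are $\mathcal K$-valued distributions. The same estimates at scale $n/s$ give
$$\|v(s^{-1}\chi(\cdot/s))\|\le C_\chi s^{-1/2},\qquad s>0. \tag{6.4}$$
By Propositions 5.3 and 5.4, $y$ is a continuous $\mathcal K_0$-valued function with $\|y(\xi)\|\lesssim\xi^{-1/2}$.

By (5.4), $e-\ell=\eta(x)+O(\ln n)$. Differentiating $\eta^2$ gives, for compactly supported smooth $f$,
$$\sum_if(x_i)\eta(x_i)=\int f\rho\eta+\tfrac12\int f'\eta^2-\tfrac12\sum_if(x_i).$$
Since $\|\eta^2\|_2=o(n^{3/2})$, we conclude that
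$$v-z=y. \tag{6.5}$$

Up to a constant, $y(\chi)=\sum G(x_i)$ with $G'(x)=\sqrt n\,\chi(nx)$. Hence
$$n^{-2}\mathsf Ly(\chi)=-z(\chi/\xi^2)-n^{-2}\sum_i(\tfrac12G''-TG')(x_i).$$
The last term has mean zero. It is an integral of $\eta/\sqrt n$ against a measure of bounded mass, so it lies in $\mathcal K_0$. Applying $R$ shows that $Rz(\chi)\in\mathcal K_0$, and hence $Rv(\chi)\in\mathcal K_0$.

By (6.3), $v(\chi)$ has Dirichlet energy $O(n^2)$, and so does $y(\chi)$. Such vectors are orthogonal to $\ker R$. Therefore $v$, $y$ and $z$ take values in $\mathcal K_*$, and $y(\chi)$ is in the domain of $\omega$.

The Dirichlet form of $y(\chi)$ is explicit, and $y(\chi)$ and its reflection have gradients with disjoint supports. The odd part $y^-$ therefore satisfies
$$\langle y^-(\chi),\omega y^-(\chi)\rangle=\frac14\int\chi^2\xi^{-2}\,d\xi. \tag{6.6}$$

**Step 3. The equation for $v$.** Apply (3.5) to a test function $B$. On a shell at scale $n'$, the first two terms on the right have integral $O(1+n/n')$ by (6.2). The last term is $O(n^2n(x)^{-1/2})$. Dividing by $\sqrt n$ and passing to the limit gives
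$$\omega v=\mathcal Lv,\qquad \mathcal L=\tfrac12\partial_\xi^2-\xi^{-1}\partial_\xi .$$

Write $\omega=\kappa^2/2$. On a spectral subspace where $\kappa$ is bounded above and away from zero, this is a regular differential equation. Its solutions are combinations of $(1\pm\kappa\xi)e^{\mp\kappa\xi}$. On $\ker\omega$ the solutions are combinations of $1$ and $\xi^3$. The bound (6.4) leaves only
$$v(\xi)=K(\kappa\xi)v_0,\qquad K(t)=(1+t)e^{-t},$$
with no component in $\ker\omega$. Here $v_0$ is defined on each compact spectral interval in $(0,\infty)$. By (6.4), its spectral measure $\mu$ satisfies $\mu((0,\kappa))\lesssim\kappa$. Thus $v$ is continuous, $\|v(\xi)\|\lesssim\xi^{-1/2}$, and $R^2v_0$ is a vector in $\mathcal K_*$.

If $B$ is even, Lemma 3.1 gives $b(0)=h(0)\mathbb E_0B=O(\ln Z)$. Integrating (3.5) over all the inner shells then gives
$$|b(\xi/n)|\lesssim\ln Z+\xi+\sqrt n\,\xi^{3/2}.$$
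Since $\ln Z=o(\sqrt n)$, we get $\langle B,v(\xi)\rangle\to0$ as $\xi\to0$. Thus $R^2v_0$ is orthogonal to every bounded even $B_0$. We conclude that $v$ is odd.

**Step 4. The equation for $z$.** Put $u(\xi)=\int_0^\xi z$. We claim that, for odd test functions $B$,
$$\langle\omega B,u\rangle=\mathcal L\langle B,u\rangle+\langle B,y\rangle'. \tag{6.7}$$
This is where the coupling of the two half-lines is used.

Define
$$\Theta_B(t)=\int_0^t\mathbb E_x[B\ell]\,dx,\qquad S(t)=U(t)-U(-t),\qquad \Xi_B=\int\chi(\xi)B(x,\cdot)U(x)\,d\xi,$$
where $\chi\in C_c^\infty(1,2)$ has integral one. The Dirichlet bound on $B$ and Proposition 5.3 give
$$\int_{|x|\lesssim1/n}\big(\|U'\|+\|(BU)'\|\big)dx\lesssim n^{-1/2}.$$
Hence $\|S(t)\|$ and $\|\Xi_B-B(t,\cdot)U(t)\|$ are $O(n^{-1/2})$ for $|t|\lesssim1/n$. Since $B$ is odd,
$$\langle\Xi_B,S(t)\rangle=2\Theta_B(t)+O(1/n),\qquad \sqrt n\,\Theta_B(\xi/n)\to\langle B,u(\xi)\rangle. \tag{6.8}$$
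The same holds with $\mathsf LB/n^2$ in place of $B$.

We now compute $\langle\Xi_B,\Omega S(t)\rangle$ in two ways. All error terms are understood after averaging against a smooth function of $nt$.

The function $BU$ satisfies (3.3) with the extra term $-2(\mathsf LB)U$ on the right. Pair this equation with $\chi S(t)$ and integrate in $\xi$. The derivative terms are $O(n)$. By (5.4), the integral of $Q$ over any interval at scale $n$ is $O(1)$, so integration by parts bounds the $Q$ term by $O(\sqrt n)$. In the density term we write $\delta\rho=-\eta'$ and integrate by parts, and (6.2) bounds it by $O(n)$. Thus
$$\langle\Xi_B,\Omega S\rangle=\langle\Xi_{\mathsf LB},S\rangle+O(n). \tag{6.9}$$

Next pair (3.3) at $t$ and at $-t$ with $\Xi_B$, and subtract. The $Q$ term is again $O(\sqrt n)$, so
$$\langle\Xi_B,\Omega S\rangle=(\tfrac12\partial_t^2-T\partial_t)\langle\Xi_B,S\rangle-\langle\Xi_B,\delta\rho(t)U(t)-\delta\rho(-t)U(-t)\rangle+O(n).$$
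By (6.2),
$$\langle\Xi_B,\delta\rho(t)U(t)\rangle=-\partial_t\langle\Xi_B,\eta(t)U(t)\rangle+O(n)=-\partial_t\mathbb E_t[B\eta(t)]+O(n).$$
By (6.5), $n^{-1/2}\mathbb E_t[B\eta(t)]$ converges weakly to $\langle B,y\rangle$. The term at $-t$ has the opposite limit, because $B$ is odd. Divide by $2n^{3/2}$ and use (6.8) and (6.9). This proves (6.7).

Since $y=v-u'$, equation (6.7) says that the odd part $u^-$ satisfies
$$(\xi u^-)''+\kappa^2\xi u^-=2\xi v',\qquad u^-(0)=0.$$
For $\kappa>0$ its unique solution is $u^-=\kappa^{-1}\Phi(\kappa\xi)v_0$, where
$$\Phi(t)=\frac{\cos t+\sin t-(1+t)^2e^{-t}}t .$$
Consequently, on the complement of $\ker\omega$,
$$z^-=\Phi'(\kappa\xi)v_0,\qquad y^-=(K-\Phi')(\kappa\xi)v_0. \tag{6.10}$$

**Step 5. The spectral measure.** We have
$$t(K-\Phi')(t)=\sin t-\cos t+O\big((1+t)^{-1}\big).$$
Insert $\chi(\xi)=\xi f(\xi-s)$ in (6.6), where $f\in C_c^\infty(\mathbb R)$ is real and $s$ is large. Since $\mu((0,\kappa))\lesssim\kappa$, the remainder contributes $o(1)$ as $s\to\infty$. Averaging over $s\in[s_0,2s_0]$ and letting $s_0\to\infty$ removes the oscillation. With $\hat f(\kappa)=\int f(\xi)e^{-i\kappa\xi}d\xi$, we obtain
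$$\frac12\int|\hat f|^2d\mu=\frac14\int f^2=\frac1{4\pi}\int_0^\infty|\hat f|^2d\kappa .$$
By polarization, this determines the Fourier transform of the even extension of $\mu$. Therefore $d\mu=d\kappa/(2\pi)$.

Since $v$ is odd, (6.10) now gives
$$\langle v(\xi),z(\xi)\rangle=\frac1{2\pi\xi}\int_0^\infty K\Phi'\,dt=-\frac1{8\pi\xi}. \tag{6.11}$$
For the last equality we used $K'=-te^{-t}$ and
$$\int_0^\infty K\Phi'\,dt=\int_0^\infty\big(e^{-t}(\cos t+\sin t)-(1+t)^2e^{-2t}\big)dt=1-\frac54 .$$

**Step 6. Return to the covariance.** Split $\chi=\sum\chi_\alpha$ smoothly, with supports in intervals $I_\alpha$ of length $\varepsilon$ and bounded overlap. Choose smooth $\theta_\alpha\ge0$ supported in $I_\alpha$, with $\int\theta_\alpha=1$ and $\theta_\alpha\lesssim1/\varepsilon$.

The function $(e_i-e_k)\psi$ vanishes on $x_i=x_k$. Poincaré's inequality and (6.3) give
$$\mathbb E\sum_\alpha\ \sum_{\xi_i,\xi_k\in I_\alpha}(e_i-e_k)^2\lesssim\varepsilon^2n^3 .$$
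By Proposition 5.4, each average $n^{-1}\sum_k\theta_\alpha(\xi_k)\xi_k^2$ is within $\varepsilon$ of one outside a negligible event. The Cauchy–Schwarz inequality therefore gives, for large $n$,
$$\mathbb E\sum_\alpha\sum_{\xi_i\in I_\alpha}\big(e_i-\sqrt n\,v(\theta_\alpha)\big)^2\lesssim\varepsilon n^2 .$$
Together with (6.2), this yields
$$\int\chi(nx)\mathbb E_x[e\ell]\,dx=n^{-2}\,\mathbb E\sum_i\chi(\xi_i)\xi_i^2e_i\ell_i+o(1)=\sum_\alpha\mathbb E[v(\theta_\alpha)z(\chi_\alpha)]+O(\sqrt\varepsilon)+o(1).$$
Pass to the limit, and then let $\varepsilon\to0$. The fields $v$ and $z$ are continuous, so the result is $\int\chi\langle v,z\rangle\,d\xi$. Formula (6.11) proves Proposition 6.1, and with it Theorem 2.2. ∎

## 7. Proof of Corollary 2.3

By Theorem 2.1, $I_N\ge\lambda$ holds exactly when $N\le N_\lambda(Z)$. The number $N_\lambda(Z)$ is bounded for bounded $Z$, since $E_N$ is then bounded below uniformly in $N$. Inverting the asymptotics of Theorem 2.2 proves (i).

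For (ii) we use the main theorem of [1]. It states that, for fixed $N$ and $Z$, the ratio $E(B,Z,N)/(\ln B)^2$ converges as $B\to\infty$ to the bosonic ground state energy of
$$\sum_i\big(-\partial_i^2-Z\delta(x_i)\big)+\sum_{i<j}\delta(x_i-x_j).$$
By scaling, this energy is $E_N/2$. For large $Z$, every $N\le2Z+(\frac1{2\pi}-\varepsilon)\ln Z$ has $I_N\ge1$. Hence
$$\lim_{B\to\infty}\frac{E(B,Z,N-1)-E(B,Z,N)}{(\ln B)^2}=\frac{I_N}2\ge\frac12 .$$
There are finitely many such $N$, so one threshold for $B$ serves for all of them. ∎

## 8. Conclusions

We have shown that a zero range impurity of large charge $Z$ binds $2Z+(\frac1{2\pi}+o(1))\ln Z$ carriers by any fixed positive energy. The coefficient of the logarithm does not depend on that energy. The correction grows by one particle when $Z$ is multiplied by $e^{2\pi}\approx535$, which is consistent with its absence from computations on small systems. Through the high field limit, it gives Coulomb atoms that bind more than $2Z+C$ electrons, for any constant $C$.

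Two questions remain open. We expect that the error term in Theorem 2.2 is bounded. We also expect the same asymptotics for the total number of bound particles, for which we have proved only the lower bound.
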